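# The Sample Complexity of the Privacy Funnel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A publisher holds i.i.d. samples of a private feature $S$ and a non-private feature $X$, on alphabets of sizes $m$ and $k$. It must choose a mechanism $X\to Y$ whose true leakage $I(S;Y)$ is at most $\epsilon$, and whose utility $I(X;Y)$ is within $\Delta$ of the best achievable with full knowledge of the distribution. We show that the number of samples needed is, up to universal constants,
$$\frac{\log d}{\epsilon}\left(\frac{kd}{\Delta^2}+\frac{km}{\Delta\,\log(em/d)}\right),\qquad d=\min\{m,k\},$$
for all $m\ge2$, $k\ge6$, $\epsilon\le(\log d)/100$ and all $\Delta$ below a universal constant. No assumption is made on the distribution, and the lower bound applies to every design procedure. The upper bound combines a bias-corrected leakage estimator, accurate for all mechanisms at once, with a regularity property of optimal mechanisms.

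## 1 Introduction

Data about individuals is often released through a *privacy mechanism*, a random map meant to keep the release useful while hiding a correlated private feature. The basic information-theoretic model of this task is the privacy funnel [1, 2]. Given a pair $(S,X)$, one maximizes $I(X;Y)$ over mechanisms $X\to Y$ subject to $I(S;Y)\le\epsilon$. The solution depends on the joint distribution of $(S,X)$, which the designer usually knows only through a sample.

Diaz, Wang, Calmon and Sankar [3] studied what is lost in this situation. For several leakage measures, they bounded the gap between empirical and true guarantees and proved that empirically optimal mechanisms are consistent. They also introduced *uniform privacy mechanisms*, which are private for every distribution in an $\ell_1$ ball around the empirical one. Their method does not apply to Shannon's mutual information, and it gives no lower bounds. This leaves open the question behind their work: how much data does it take to learn a mechanism that is truly private and nearly optimal?

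This paper answers that question for the privacy funnel. Section 2 formulates the problem and states the main theorem. Sections 3–5 prove the upper bound, Section 6 proves the lower bound, and Section 7 concludes. The longer proofs are in the appendices.

### 1.1 Contributions

Theorem 1 determines the sample complexity simultaneously in both alphabet sizes, the privacy level and the utility loss. It has three notable consequences.

- **The cost of privacy is $(\log d)/\epsilon$.** In the $\ell_1$-ball approach, a margin proportional to $\sqrt{km/n}$ must fit inside the budget, so that approach asks for $km/\epsilon^2$ samples. The true dependence is linear in $1/\epsilon$, and the factor $\log d$ is necessary.
- **When $k\ge m$, the answer is $km\log m/(\epsilon\Delta^2)$.** In particular, order $km$ samples are always needed in this regime. Designing a mechanism is therefore harder than estimating $I(S;X)$, which takes $k^2/\log k$ samples when $m=k$ [12].
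- **When $m\gg k$, sublinear design is possible.** For fixed $\Delta$ and $\epsilon\asymp\log k$, the answer is $km/\log(m/k)$. The saving is $\log(m/k)$, and not the factor $\log(km)$ familiar from entropy estimation.

### 1.2 Related Work

The closest work is [3], which extends the $\chi^2$ analysis of [4]. Our design procedure follows their idea of enforcing privacy over a confidence region, but with a different region. Shamir, Sabato and Tishby [5] proved $O(\log n/\sqrt n)$ bounds for empirical mutual information in the information bottleneck. Design under an uncertain distribution has also been studied for local differential privacy [6], pointwise maximal leakage [7] and fair representations [8, 9]. To our knowledge, the sample complexity of learning a near-optimal privacy funnel mechanism had not been determined, even for binary $S$. On the computational side, the privacy funnel is NP-hard [16]. Our procedure is not claimed to be efficient.

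Several tools are borrowed. Polynomial approximation and moment matching come from entropy estimation [10, 11, 12]. The change of measure in Appendix D.2 is that of Wu and Yang [11], and our use of exponential sums is related to smoothed Good–Toulmin estimation [13]. The support bound in Appendix B is the extreme-point argument of [14]. Appendix D.1 uses the functional representation construction [22], and the binary inequality in Appendix D.3 is a form of Mr. Gerber's lemma [15].

### 1.3 Notation

Logarithms are natural. The symbols $\lesssim$, $\asymp$, $c$ and $C$ refer to universal constants. We put
$$m=|\mathcal S|,\quad k=|\mathcal X|,\quad d=\min\{m,k\},\quad \ell=\log(em/d),\quad \varphi(u)=u\log u .$$
The binary entropy is $h_b$. For nonnegative vectors, $|p|=\sum_ip_i$ and $h^2(p,q)=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$. Recall that $h$ is a metric, and that $h^2$ is convex and does not increase under channels.

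A mechanism $W$ is a finite family of nonzero columns $w_y=W(y|\cdot)\in\mathbb R_+^k$ summing to the all-ones vector $\mathbf 1$. We let $\nu_y=|w_y|/k$, which is the output law under a uniform input. For an array $A(s,x)$, we write
$$A_s(w)=\sum_xA(s,x)w(x),\qquad A(w)=\sum_sA_s(w),\qquad A_X(x)=\sum_sA(s,x).$$

## 2 Preliminaries and Problem Setup

### 2.1 Leakage and Utility

For $(S,X)\sim P$ and $S\to X\to Y$ with $P_{Y|X}=W$, let
$$\mathcal L(P,W)=I(S;Y),\qquad \mathcal U(P,W)=I(X;Y),\qquad \mathsf H(P;\epsilon)=\max\{\mathcal U(P,W):\mathcal L(P,W)\le\epsilon\}.$$
For fixed $P$, the set of achievable pairs $(\mathcal L,\mathcal U)$ is compact and convex [17, 15].

### 2.2 Deviation and Approximation Bounds

We use the following standard facts.

**(F1)** Let $\xi_s$ be independent centered Poisson variables with variances at most $\bar\lambda_s>0$, and let $\|f\|^2=\sum_s\bar\lambda_sf(s)^2$. By Bernstein's inequality, $|\langle\xi,f\rangle|\le C(\|f\|\sqrt v+\|f\|_\infty v)$ with probability at least $1-2e^{-v}$.

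**(F2)** Let $Z_1,\dots,Z_m$ be independent, and let $\mathcal F$ be a class of functions bounded by $A$ with pseudo-dimension $O(k)$. Then $\mathbb E\sup_{f\in\mathcal F}|\sum_s(f(Z_s)-\mathbb Ef(Z_s))|\lesssim A\sqrt{km}$. This follows from symmetrization, Dudley's integral and [18]. The dimension bound holds if $f_w(z)$ is a fixed monotone function of a rational function of $w\in\mathbb R^k$ of bounded degree [19].

**(F3)** For integers $r,D\ge1$, some polynomial of degree at most $D$ is within $2e^{-D^2/(2r)}$ of $y^r$ on $[-1,1]$ [20]. It is a combination of Chebyshev polynomials with nonnegative weights of sum at most one. Hence the absolute values of its coefficients sum to at most $3^D$.

### 2.3 Problem Setup

**Definition 1.** A *designer* is a possibly randomized map from $n$ i.i.d. samples of $P$ to a mechanism $W$. It *succeeds* if
$$\mathcal L(P,W)\le\epsilon\quad\text{and}\quad\mathcal U(P,W)\ge\mathsf H(P;\epsilon)-\Delta .$$
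Let $n^*(m,k,\epsilon,\Delta)$ be the least $n$ for which some designer succeeds with probability at least $2/3$ for every $P$.

The privacy constraint has no slack, and it refers to the true distribution.

**Theorem 1.** *There is a universal $\Delta_0>0$ such that, for all $m\ge2$, $k\ge6$, $0<\epsilon\le(\log d)/100$ and $0<\Delta\le\Delta_0$,*
$$n^*(m,k,\epsilon,\Delta)\asymp\frac{\log d}{\epsilon}\left(\frac{kd}{\Delta^2}+\frac{km}{\Delta\,\ell}\right).\tag{1}$$

The upper bound is Theorem 3, which holds in a wider range. The lower bound is Theorem 4.

## 3 Discrepancy of Privacy Guarantees

In this section the counts $N(s,x)$ are independent Poisson variables with means $\lambda=nP$. We put
$$\xi=N-\lambda,\qquad a=\ell^2,\qquad\bar\lambda=\lambda+a,\qquad\bar n=n+akm,\qquad\bar P=\bar\lambda/\bar n .$$
Given $W$, we also write $\bar P$ for the induced law of $(S,X,Y)$, and we define
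$$z_{sy}=\frac{\bar P(s,y)}{\bar P(s)\bar P(y)},\qquad \tau_y=1+\frac{\nu_y}{\bar P(y)},\qquad V_P(W)=\sum_y\tau_y^{3/4}\,\bar\lambda(w_y)\,h^2(\bar P_{S|y},\bar P_S).$$
The quantity $V_P(W)$ acts as a variance. It is small when the posteriors of $S$ are close to the prior.

The first lemma estimates the entropy terms of all columns at once, up to an error that is linear in the noise. The second lemma controls that linear error.

**Lemma 1.** *There is a statistic $\widehat\Phi(w)$, computed from $N$ and $w$, with the following property. For every $P$ there are random variables $\Gamma_x\ge0$ with $\mathbb E\Gamma_x\lesssim m/\ell$ such that, for all nonzero $w\ge0$, both*
$$\Big|\widehat\Phi(w)-\sum_s\varphi(\lambda_s(w))-\sum_s\xi_s(w)\big(1+\log\bar\lambda_s(w)\big)\Big|\tag{2}$$
*and*
$$\big|\varphi(N(w))-\varphi(\lambda(w))-\xi(w)\big(1+\log\bar\lambda(w)\big)\big|\tag{3}$$
*are at most $\sum_xw(x)\Gamma_x$.*

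*Proof.* See Appendix A.1.

**Lemma 2.** *For every $P$ and $\theta>0$,*
$$\mathbb E\sup_W\Big(\Big|\sum_{s,y}\xi_s(w_y)\log z_{sy}\Big|-\theta V_P(W)\Big)_+\lesssim\frac{kd}\theta+\frac{km}\ell .$$

*Proof.* See Appendix A.3.

Define the leakage estimator $\widehat{\mathcal L}$ by
$$n\widehat{\mathcal L}(W)=\sum_y\widehat\Phi(w_y)-\widehat\Phi(\mathbf 1)-\sum_y\varphi(N(w_y))+\varphi(n)+(N(\mathbf 1)-n)(1+\log\bar n).$$

**Theorem 2.** *For every $P$ and $\theta>0$,*
$$\mathbb E\sup_W\big(n|\widehat{\mathcal L}(W)-\mathcal L(P,W)|-\theta V_P(W)\big)_+\lesssim\frac{kd}\theta+\frac{km}\ell .$$

*Proof.* We have
$$n\mathcal L(P,W)=\sum_{s,y}\varphi(\lambda_s(w_y))-\sum_s\varphi(\lambda_s(\mathbf 1))-\sum_y\varphi(\lambda(w_y))+\varphi(n).$$
Apply Lemma 1 to each $w_y$ and to $\mathbf 1=\sum_yw_y$. It shows that $n(\widehat{\mathcal L}-\mathcal L)$ differs from $\sum_{s,y}\xi_s(w_y)\log z_{sy}$ by at most $3\sum_x\Gamma_x$. Lemma 2 finishes the proof. ∎

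## 4 Regularity of Optimal Privacy Mechanisms

Theorem 2 is useful for mechanisms with small $V_P(W)$. The next lemma supplies nearly optimal mechanisms of this kind. The underlying observation is that merging two outputs costs at most one bit of utility. So if the trade-off curve has slope $\mu$, an optimal mechanism cannot have two outputs whose posteriors on $S$ are more than $O(1/\mu)$ apart in $h^2$.

**Lemma 3.** *Let $0<\epsilon\le\log d$, $0<\delta\le1/2$ and $\kappa=\delta^{7/6}$. For every $P$ there are a number $0<\mu\le2(\log d)/\epsilon$ and a mechanism $W$ such that:*

- **(R1)** *$\mathcal L(P,W)\le\epsilon-\delta/\mu$ and $\mathcal U(P,W)\ge\mathsf H(P;\epsilon)-C\delta$;*
- **(R2)** *every column has at most $2d$ nonzero entries, and $P_Y(y)\ge\kappa\nu_y/6$;*
- **(R3)** *$h^2(P_{S|y},P_S)\le3/\mu$ for every $y$.*

*Proof.* See Appendix B.

We call such a pair $(W,\mu)$ *regular for $P$*.

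## 5 Uniform Privacy Mechanisms

Fix $\epsilon$ and $\delta$, and let $\theta=c_1\min\{\delta,\sqrt{d/m}\}$ for a small constant $c_1$. A distribution $P'$ is *compatible* with the counts $N$ if the following two conditions hold.

- **(T1)** For all $W$, $\;n|\widehat{\mathcal L}(W)-\mathcal L(P',W)|\le\theta V_{P'}(W)+C_0(kd/\theta+km/\ell)$.
- **(T2)** $h^2(N,nP')\le C_0km$ and $h^2(N_X,nP'_X)\le C_0k$.

A Poisson variable $N$ with mean $\lambda$ satisfies $\mathbb E(\sqrt N-\sqrt\lambda)^2\le1$. By Theorem 2 and Markov's inequality, the true $P$ is therefore compatible with probability at least $0.9$, for a constant $C_0$ that does not depend on $\theta$.

**Lemma 4.** *Suppose that*
$$n\ge C\,\frac{\log d}{\epsilon}\Big(\frac{kd}{\delta^2}+\frac{km}{\delta\ell}\Big).\tag{4}$$
*Let $P$ and $P'$ be compatible with the same counts, and let $(W,\mu)$ be regular for $P$. Then*
$$|\mathcal L(P,W)-\mathcal L(P',W)|\le\delta/\mu\qquad\text{and}\qquad|H_P(X|Y)-H_{P'}(X|Y)|\lesssim\delta .$$

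*Proof.* See Appendix C.

**Theorem 3.** *Let $m,k\ge2$, $0<\epsilon\le\log d$, $0<\Delta\le1$ and $0<\beta\le1/3$. Some designer succeeds with probability at least $1-\beta$, for every $P$, using at most $C\log(1/\beta)$ times the right side of (1) samples.*

*Proof.* Let $\delta=c\Delta$, and let $n$ be the least integer satisfying (4). Take $C\log(1/\beta)$ batches of $2n$ samples. From each batch, form counts using a $\mathrm{Poisson}(n)$ number of samples. The batch is too small with probability at most $1/n\le0.05$, and in that case we declare no distribution compatible with it.

Let $\mathcal C$ be the set of distributions compatible with more than half of the batches. By Hoeffding's inequality, $P\in\mathcal C$ with probability at least $1-\beta$. Any two members of $\mathcal C$ are compatible with a common batch. The designer picks any $\tilde P\in\mathcal C$ and outputs a mechanism $\tilde W$ that is regular for $\tilde P$. If $\mathcal C$ is empty, it outputs a constant mechanism.

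By (R1) and Lemma 4, a mechanism regular for one member of $\mathcal C$ has leakage at most $\epsilon$ under all members. So if $P\in\mathcal C$, then $\mathcal L(P,\tilde W)\le\epsilon$.

For the utility, let $W$ be regular for $P$. Then $W$ is feasible for $\tilde P$. Write $\mathcal E(Q,W)$ for $H(X|Y)$ under $Q$ and $W$. Using Lemma 4, then (R1) for $\tilde W$, and then Lemma 4 again,
$$\mathcal E(P,\tilde W)\le\mathcal E(\tilde P,\tilde W)+C\delta\le\mathcal E(\tilde P,W)+2C\delta\le\mathcal E(P,W)+3C\delta .$$
Together with (R1) for $W$, this gives $\mathcal U(P,\tilde W)\ge\mathsf H(P;\epsilon)-4C\delta\ge\mathsf H(P;\epsilon)-\Delta$. ∎

Thus $\tilde W$ is a uniform privacy mechanism in the sense of [3], with $\mathcal C$ in place of the $\ell_1$ ball.

## 6 Lower Bounds

We construct distributions for which a nearly optimal mechanism must solve order $kd$ independent binary tests. The individual test is described next.

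Let $p$ be a distribution on $\{\pm\}\times[M]$, and let $\mathsf u_\sigma$ be uniform on $\{\sigma\}\times[M]$. Put
$$r_{p,\sigma}=\tfrac12(p+\mathsf u_\sigma),\qquad \mathsf e(p,\sigma)=H(r_{p,\sigma}),\qquad \mathsf c(p,\sigma)=-\sum_\zeta\mathsf u_\sigma(\zeta)\log r_{p,\sigma}(\zeta).$$

**Definition 2.** An *$(M,N,\gamma,b)$-gadget* is a pair of priors $\pi_+,\pi_-$ on such distributions $p$, with three properties.

- **(G1)** $\mathsf e(p,\sigma)-\mathsf e(p,-\sigma)\ge\gamma$ almost surely under $\pi_\sigma$.
- **(G2)** For some number $c_0$, both $\mathsf c(p,+)$ and $\mathsf c(p,-)$ are within $b$ of $c_0$, almost surely under either prior.
- **(G3)** The laws of $N$ samples from $p\sim\pi_+$ and from $p\sim\pi_-$ are within $1/20$ in total variation.

**Lemma 5.** *Let $m\ge16$, $k\ge6$, $\epsilon\le(\log d)/100$ and $0<\alpha\le1/15$, and put $B=\max\{1,\lfloor d/8\rfloor\}$. Suppose that an $(M,N,\gamma,b)$-gadget exists with $M\le m/(8B)$, and that $\Delta<\alpha\gamma/15-\alpha^2b^2/2$. Then*
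$$n^*\gtrsim\frac{N\,kd\log d}{\alpha\,\epsilon}.$$

*Proof.* See Appendix D.1.

**Lemma 6.** *There are constants $c,\gamma_0,M_0>0$ such that:*

1. *for $0<t\le1/2$, a $(1,\lfloor c/t^2\rfloor,t/4,t/2)$-gadget exists;*
2. *for $M\ge M_0$, an $(M,\lfloor cM/\log M\rfloor,\gamma_0,1)$-gadget exists.*

*Proof.* See Appendix D.2.

**Lemma 7.** *If $m\ge2$, $k\ge4$, $\epsilon\le1/32$ and $\Delta\le1/12$, then $n^*\gtrsim k/(\epsilon\Delta^2)$.*

*Proof.* See Appendix D.3.

**Theorem 4.** *Under the hypotheses of Theorem 1, $n^*$ is at least a universal constant times the right side of (1).*

*Proof.* If $m<16$, Lemma 7 suffices. Let $m\ge16$.

Use the first gadget with $\alpha=1/15$ and $t=2000\Delta$. Then $\alpha\gamma/15-\alpha^2b^2/2\ge t/1200>\Delta$, and Lemma 5 gives the first term of (1).

Now let $M=\lfloor m/(8B)\rfloor\asymp m/d$. If $M<M_0$, the first term dominates the second. Otherwise, use the second gadget with $\alpha=60\Delta/\gamma_0$, which is admissible for small $\Delta_0$. Since $Nd\asymp m/\ell$, Lemma 5 gives the second term. ∎

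## 7 Concluding Remarks

We determined, up to constants, how many samples are needed to solve the privacy funnel for an unknown distribution under a strict privacy constraint. The two terms of (1) have different origins. The first is the cost of the order $kd$ choices that an optimal mechanism can encode. The second is the cost of the non-smoothness of entropy.

We have not determined the optimal dependence on $\beta$, the behavior for large $\Delta$, or the lower bound for $k\le5$. It also remains open which guarantees an efficient designer can achieve.

## Appendix A: Proofs from Section 3

Let $\chi(s,x)=\xi(s,x)^2/(1+\lambda(s,x))$. Then $\mathbb E\chi\le1$ and $\mathbb E\chi^2\le3$. By Cauchy–Schwarz,
$$\xi_s(w)^2\le(\lambda_s(w)+|w|)\,\chi_s(w)\le\bar\lambda_s(w)\chi_s(w).\tag{5}$$

### A.1 Lemma 1

We define $\widehat\Phi(w)$ for $|w|=1$ and extend it by $\widehat\Phi(tw)=t\widehat\Phi(w)+N(w)\varphi(t)$. Then (2) and (3) are homogeneous of degree one in $w$, so we assume $|w|=1$.

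For $u,v\ge0$,
$$|\varphi(u)-\varphi(v)-(u-v)(1+\log(1+v))|\lesssim1+\frac{(u-v)^2}{1+v}.\tag{6}$$
Indeed, the expression inside the absolute value equals
$$\int_v^u\log\frac{1+t}{1+v}\,dt-\int_v^u\log\Big(1+\frac1t\Big)dt .$$
The first integral lies in $[0,(u-v)^2/(1+v)]$. Since $\log(1+1/t)\le t^{-1/2}$, the second has absolute value at most $2|\sqrt u-\sqrt v|\le2+2|u-v|/\sqrt{1+v}$.

*The bound on (3).* Let $\zeta_0=|\xi(w)|/\sqrt{1+\lambda(w)}$. Then $\zeta_0^2\le\sum_xw(x)\xi_X(x)^2/(1+\lambda_X(x))$, and each ratio in this sum has mean at most one. Also,
$$0\le\log\frac{\bar\lambda(w)}{1+\lambda(w)}\le\sqrt{\frac{am}{1+\lambda(w)}}.$$
By (6), the quantity (3) is $\lesssim\ell\sqrt m\,(1+\zeta_0^2)$. This suffices, since $\ell\sqrt m\lesssim m/\ell$.

*The bound on (2) when $m\le k$.* Here $a=\ell=1$. Take $\widehat\Phi(w)=\sum_s\varphi(N_s(w))$. By (5) and (6), the quantity (2) is $\lesssim\sum_s(1+\chi_s(w))$, as required.

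*The bound on (2) when $m>k$.* Write $\varphi=f-g$, with $f(u)=u\log(u+a)$ and $g(u)=u\log(1+a/u)$. We estimate the two parts separately.

**The smooth part.** Fix $s$, and put $u=N_s(w)$, $v=\lambda_s(w)$ and $\zeta=|u-v|/\sqrt{v+a}$. By (5) and Jensen's inequality,
$$\zeta^4\le\sum_xw(x)\chi(s,x)^2.\tag{7}$$
We use the Miller–Madow type statistic $F_s(w)=f(u)-\frac12f''(u)N_s(w^2)$, where $w^2$ is the entrywise square. We have
$$f''(u)=\frac1{u+a}+\frac a{(u+a)^2},\qquad|f''(u)-f''(v)|\le\frac{3|u-v|}{(u+a)(v+a)}.$$
Since $v+t(u-v)+a\ge(1-t)(v+a)$ for $t\in[0,1]$, Taylor's formula with integral remainder gives
$$\big|f(u)-f(v)-f'(v)(u-v)-\tfrac12f''(v)(u-v)^2\big|\le2\zeta^3/\ell .$$
Since $N_s(w^2)\le u$, we also have $|f''(u)-f''(v)|N_s(w^2)\le3\zeta/\ell$. Therefore
$$F_s(w)-f(v)-(u-v)(1+\log(v+a))=T_s(w)+O\big((1+\zeta^4)/\ell\big),$$
where
$$T_s(w)=\tfrac12f''(v)\big[(u-v)^2-N_s(w^2)\big]-\frac{a(u-v)}{v+a}.$$

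The variable $T_s(w)$ has mean zero, and $|T_s(w)|\lesssim\ell(1+\zeta^2)$. Clipping it to $[-\ell^3,\ell^3]$ changes it by at most $T_s(w)^2/\ell^3\lesssim(1+\zeta^4)/\ell$. In particular, the clipped variable has mean $O(1/\ell)$.

Moreover, $T_s(w)$ is a rational function of $w$ of bounded degree, with coefficients determined by row $s$ of $N$ and $\lambda$. By (F2), the supremum over $w$ of the absolute centered sum of the clipped variables has mean $\lesssim\ell^3\sqrt{km}\lesssim m/\ell$. The error terms $(1+\zeta^4)/\ell$, summed over $s$, have the required form by (7).

**The singular part.** Differentiating in $u$ verifies that
$$g(u)=\int_0^\infty(1-e^{-tu})\rho_0(t)\,dt,\qquad\rho_0(t)=\frac{1-e^{-at}(1+at)}{t^2}\in[0,t^{-2}],\qquad\int_0^\infty\rho_0=a .$$
Let $D=\lceil\ell/4\rceil$ and $y=e^{-u/D}$. For $t>1$, the function $e^{-tu}$ is within $1/D$ of $y^{\lceil tD\rceil}$. By (F3), this power is within $2e^{-D/(4t)}$ of a combination of the functions $e^{-iu/D}$, $0\le i\le D$, whose coefficients have absolute sum at most $3^D$.

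Make this replacement for every $t>1$. Since $\int_1^\infty(1/D+2e^{-D/(4t)})t^{-2}dt\le9/D$, we obtain a signed measure $\rho$ on $[0,1]$, of total variation at most $2a+3^D$, such that
$$\sup_{u\ge0}\Big|g(u)-\int e^{-tu}\rho(dt)\Big|\le\frac9D\lesssim\frac1\ell .$$

For $t\in[0,1]$, the statistic $G_{s,t}(w)=\prod_x(1-tw(x))^{N(s,x)}$ lies in $[0,1]$ and has mean $e^{-t\lambda_s(w)}$. It is a monotone function of a linear form in the vector $\log(1-tw)$, with the boundary case following by continuity. Applying (F2) for each $t$ gives
$$\mathbb E\sup_w\Big|\sum_s\Big(\int G_{s,t}(w)\rho(dt)-g(\lambda_s(w))\Big)\Big|\lesssim(2a+3^D)\sqrt{km}+\frac m\ell\lesssim\frac m\ell .$$
The last step uses $\sqrt{km}\asymp me^{-\ell/2}$ and $3^D\lesssim e^{0.3\ell}$.

The statistic $\widehat\Phi(w)=\sum_s\big[F_s(w)-\int G_{s,t}(w)\rho(dt)\big]$ now satisfies the claim. ∎

### A.2 A Chaining Lemma

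Work in the setting of (F1). A family $\{f_\omega\}$ of functions on $\mathcal S$ is a *cell of dimension $r$* if there is a linear map $A$ of rank $r$ with
$$|A(\omega-\omega')|\le|f_\omega-f_{\omega'}|\le4|A(\omega-\omega')|\quad\text{pointwise on }\mathcal S.$$
A single function is a cell of dimension zero. The following lemma is a standard consequence of chaining in two norms; compare [21].

**Lemma 8.** *Let $K\ge1$. Let $\mathcal F$ be a union of at most $e^K$ cells of dimension at most $K$, with all functions bounded by $b$. Then, for $\theta>0$,*
$$\mathbb E\sup_{f\in\mathcal F}\big(|\langle\xi,f\rangle|-\theta\|f\|^2\big)_+\lesssim K(1/\theta+b).$$

*Proof.* Decreasing $\theta$ if necessary, assume $\theta\le1/b$. Fix a cell and $R>0$, and consider its members with $\|f_\omega\|\le R$. The corresponding vectors $A\omega$ form a set of diameter at most $4$ in the norm $\|\cdot\|/R+\|\cdot\|_\infty/b$, inside a space of dimension at most $K$. This set has $2^{-i}$-nets of size $e^{CK(i+1)}$ for $i\ge0$.

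Apply (F1) to the links of the resulting chain, at level $C(K+v)(i+1)$ for scale $i$. With probability at least $1-Ce^{-v}$, all these members satisfy
$$|\langle\xi,f_\omega\rangle|\lesssim R\sqrt{K+v}+b(K+v).$$

Use this for all $j\ge0$, with $R^2=4^j(K+v)/\theta^2$ and with $v+j$ in place of $v$. For a given $f$, take the least $j$ with $\|f\|\le R$. Then $|\langle\xi,f\rangle|\le C2^j(j+1)(K+v)/\theta$. If $j\ge1$, then also $\theta\|f\|^2\ge4^{j-1}(K+v)/\theta$. So the supremum over the cell is $\lesssim(K+v)/\theta$ with probability at least $1-Ce^{-v}$. Take a union bound over the cells and integrate the tail. ∎

### A.3 Lemma 2

It suffices to prove the bound with $C\theta V_P(W)$ in place of $\theta V_P(W)$. Let $\mathsf v(z)=(1-z^{-1/2})^2$. Then
$$\sum_s\bar\lambda_s(w_y)\mathsf v(z_{sy})=\bar\lambda(w_y)h^2(\bar P_{S|y},\bar P_S),\qquad|\log z|\le(2+\log_+z)\sqrt{\mathsf v(z)}.\tag{8}$$
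We divide the columns into two groups.

**Columns with $\tau_y\ge(m/d)^{3/2}$.** Let $b_{sy}=1+\log_+(\bar P(y|s)/\nu_y)$, so that $2+\log_+z_{sy}\le b_{sy}(2+\log\tau_y)$. By (5) and (8),
$$|\xi_s(w_y)\log z_{sy}|\le\frac{\theta m}d(2+\log\tau_y)^2\,\bar\lambda_s(w_y)\mathsf v(z_{sy})+\frac d{\theta m}\,\chi_s(w_y)b_{sy}^2 .$$
In this group, $(m/d)(2+\log\tau_y)^2\lesssim\tau_y^{3/4}$. Hence the first terms sum to at most $C\theta V_P(W)$.

For the second terms, note that $\sum_y\nu_yb_{sy}^4\lesssim\sum_y(\nu_y+\bar P(y|s))=2$. Thus
$$\sum_{s,y}\chi_s(w_y)b_{sy}^2\le\sum_{s,x}\chi(s,x)^2+k\sum_{s,y}\nu_yb_{sy}^4\le\sum_{s,x}\chi(s,x)^2+Ckm .$$
The last expression does not depend on $W$ and has mean $O(km)$. This group therefore contributes $O(kd/\theta)$.

**Columns with $\tau_y<(m/d)^{3/2}$.** These occur only if $m>k=d$. Fix $x$, and use (F1) with $\xi_s=\xi(s,x)$ and $\bar\lambda_s=\bar\lambda(s,x)$. For nonzero $\omega\in\mathbb R_+^k$, put
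$$z_s(\omega)=\sum_{x'}\bar P(x'|s)\omega(x'),\qquad Q(\omega)=\sum_s\bar\lambda(s,x)\mathsf v(z_s(\omega)).$$
We claim that, for all $T\ge1$ and $\theta>0$,
$$\mathbb E\sup_{|\omega|\le kT}\big(|\langle\xi,\log z(\omega)\rangle|-C\theta Q(\omega)\big)_+\lesssim k\sqrt T\,(1/\theta+\ell^2).\tag{9}$$

Assume (9) for the moment. We have $z_{sy}=z_s(\omega_y)$ for $\omega_y=w_y/\bar P(y)$, and $|\omega_y|\le k\tau_y$. Apply (9) with $T$ the power of two in $[\tau_y,2\tau_y)$, and with $\theta T^{3/4}$ in place of $\theta$. Multiply by $W(y|x)$ and sum over $x$ and $y$. By (8), the penalties sum to at most $C\theta V_P(W)$. The rest is at most the sum, over $x$ and dyadic $T\le2(m/k)^{3/2}$, of the suprema in (9). Its mean is
$$\lesssim k^2\sum_T\big(T^{-1/4}/\theta+\ell^2\sqrt T\big)\lesssim\frac{k^2}\theta+k^2\ell^2(m/k)^{3/4}\lesssim\frac{k^2}\theta+\frac{km}\ell .$$
This proves the lemma.

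To prove (9), write
$$\log z=\log\frac{1+z}2+\int_0^1\frac{g_u(z)}{1+u}\,du,\qquad g_u(z)=\frac{z-1}{z+u}.$$
For $u\le1$ we have $|g_u|\le1/u$. We also have $g_u^2\le3\mathsf v/u$, because $(z-1)^2\le2z(z+1)\mathsf v(z)$.

For each $u$, classify $\omega$ by the integer vector $e(x')=\lfloor\log_2(1+\omega(x')/u)\rfloor$. By Jensen's inequality, $|e|\le k\log_2(1+T/u)$. So there are at most $\exp(Ck\log(2T/u))$ classes. Within a class, each $z_s+u$ varies by a factor of at most $2$. Consequently, both $g_u(z(\omega))$ and $\log(z(\omega)+u)$ range over cells of dimension at most $k$. We now bound four pieces.

*(a) The integral over $u<k/m$.* Its absolute value is at most $\sqrt{12(k/m)\mathsf v(z)}$. By (5), it contributes at most $\theta Q(\omega)+\frac{3k}{\theta m}\sum_s\chi(s,x)$. The last term has mean at most $3k/\theta$.

*(b) The integral over $k/m\le u\le1$.* Lemma 8 with parameter $\theta\sqrt u$ gives
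$$\mathbb E\sup_\omega\big(|\langle\xi,g_u(z(\omega))\rangle|-3\theta u^{-1/2}Q(\omega)\big)_+\lesssim k\log\frac{2T}u\Big(\frac1{\theta\sqrt u}+\frac1u\Big).$$
Integrating over $u$ gives a bound of the form (9).

*(c) The bounded part of $\log\frac{1+z}2$.* Use the classes for $u=1$. For $j\ge2$, define
$$A_j=\Big\{s:\sum_{x':\,e(x')\ge j}\bar P(x'|s)2^{e(x')}\ge2^j\Big\}.$$
If $s\in A_j$, then $1+z_s\ge2^j$. If $1+z_s\ge2^{j+2}$, then $s\in A_j$. Hence the function
$$F_\omega=\log\frac{1+z(\omega)}2-(\log2)\sum_{j\ge2}1_{A_j}$$
is bounded by a constant. It also satisfies $F_\omega^2\lesssim\mathsf v(z)$: if $z_s<3$ then no $A_j$ contains $s$, and if $z_s\ge3$ then $\mathsf v(z_s)\ge1/6$. The sets $A_j$ are constant on each class, so the $F_\omega$ range over cells. Lemma 8 bounds this piece by $Ck\log(2T)(1/\theta+1)$.

*(d) The indicators.* The set $A_j$ depends only on the integer vector $(e-j+1)_+$. The entries of this vector sum to at most $R_j=2kT2^{-j}$, and $A_j$ is empty if $R_j<1$. The number of such vectors is at most $\binom{k+\lfloor R_j\rfloor}k\le\exp(2\sqrt{kR_j})$. Also, $\|1_{A_j}\|^2\le6Q(\omega)$.

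Apply Lemma 8 with parameter $\theta2^{-j/4}$ and sum over $j$. The penalties sum to at most $C\theta Q(\omega)$, and the bounds sum to
$$\lesssim\sum_jk\sqrt T\,2^{-j/2}\big(2^{j/4}/\theta+1\big)\lesssim k\sqrt T(1/\theta+1).$$

Adding (a)–(d) proves (9). ∎

## Appendix B: Proof of Lemma 3

Let $W^*$ maximize $\mathcal U+\delta\log(\epsilon-\mathcal L)$ among mechanisms with $\mathcal L<\epsilon$. Call its leakage and utility $L^*$ and $U^*$, and put $\mu=\delta/(\epsilon-L^*)$. The achievable region is convex, so first-order optimality shows that $W^*$ also maximizes $\mathcal U-\mu\mathcal L$. In particular,
$$L^*=\epsilon-\delta/\mu,\qquad\mathsf H(P;\epsilon)\le U^*+\delta .$$
We may assume that each $x$ with $P_X(x)=0$ has its own column and appears in no other.

*Supports.* Suppose that a column $w_y$ has more than $d$ nonzero entries. Then some nonzero $v$, supported on these entries, satisfies $\sum_xP(s,x)v(x)=0$ for all $s$. Splitting $w_y$ into $(w_y\pm tv)/2$, for small $t>0$, preserves the leakage and strictly increases the utility. This is impossible, so every column has at most $d$ nonzero entries.

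The same argument applies to an optimal mechanism with zero leakage, and gives $\mathsf H(P;0)\ge H(X)-\log d$. Since $U^*-\mu L^*\ge\mathsf H(P;0)$, we get $\mu L^*\le\log d$. Hence $\mu\epsilon\le\log d+\delta\le2\log d$.

*Posteriors.* Take two outputs $y,y'$ of positive probability. Move a small probability $\eta$ from each into a common new output. The utility falls by at most $2\eta\log2$. The leakage falls by $2\eta$ times the Jensen–Shannon divergence between $P_{S|y}$ and $P_{S|y'}$, and this divergence is at least $h^2(P_{S|y},P_{S|y'})/4$. Optimality therefore gives $h^2(P_{S|y},P_{S|y'})\le3/\mu$. Averaging over $y'$ and using convexity gives $h^2(P_{S|y},P_S)\le3/\mu$.

*Rare outputs.* Let $\mathcal T=\{y:\nu_y\le2P_Y(y)\}$, so that $P_Y(\mathcal T)\ge1/2$. Let $\pi=P_Y(\cdot\,|\,\mathcal T)$. Define $W$ by the columns
$$w_{y,y'}=\pi(y')\big(1-\kappa1_{\mathcal T}(y)\big)w_y+\kappa\nu_yw_{y'},\qquad y'\in\mathcal T .$$
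This is a post-processing of $W^*$. An output $y'\in\mathcal T$ is reported, with probability $\kappa$, as $(y,y')$ with $y\sim\nu$. In every other case, the output $y$ is reported as $(y,y')$ with $y'\sim\pi$.

The original output can be recovered from the new one and a bit that equals one with probability at most $\kappa$. So the utility falls by at most $h_b(\kappa)\lesssim\delta$, while the leakage does not increase. This proves (R1).

Each new column is a nonnegative combination of two old ones. This gives (R3), by convexity, and the support bound in (R2). Finally, $w_{y,y'}$ has probability at least $\kappa\nu_y\pi(y')/2$, while $|w_{y,y'}|/k\le3\nu_y\pi(y')$. This completes (R2). ∎

## Appendix C: Proof of Lemma 4

Primed quantities refer to $P'$. We first show that
$$V_{P'}(W)\lesssim n/\mu+\kappa^{-3/4}akm.\tag{10}$$
Since $P'=P$ is allowed, this also bounds $V_P(W)$.

By (T2) and the triangle inequality, $H_0:=h^2(\lambda,\bar\lambda')\lesssim akm$. Abbreviate $\lambda_y=\lambda(w_y)$ and $\bar\lambda'_y=\bar\lambda'(w_y)$. Let $g_y$ be the value of $h^2$ between the vectors $(\lambda_s(w_y))_s$ and $(\bar\lambda'_s(w_y))_s$. Then
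$$\sum_yg_y\le H_0,\qquad\big(\sqrt{\lambda_y}-\sqrt{\bar\lambda'_y}\big)^2\le g_y .$$
The elementary inequality $|q|\,h^2(p/|p|,q/|q|)\le4h^2(p,q)$ gives
$$\bar\lambda'_y\,h^2(\bar P'_{S|y},P_{S|y})\le4g_y,\qquad\bar n\,h^2(\bar P'_S,P_S)\le4H_0.\tag{11}$$

Let $t_y=1+\nu_y/P_Y(y)$, which is at most $7/\kappa$ by (R2). Since $\bar\lambda'_y\ge akm\,\nu_y$, we have $\tau'_y\le2t_y\max\{1,\lambda_y/\bar\lambda'_y\}$. We bound the term of $V_{P'}(W)$ indexed by $y$ in two cases.

- If $\lambda_y>4\bar\lambda'_y$, then $\lambda_y\le4g_y$. Since $h^2\le2$ for distributions, the term is $\lesssim t_y^{3/4}\lambda_y\lesssim\kappa^{-3/4}g_y$.
- Otherwise $\tau'_y\le8t_y$. By (R3) and $\bar\lambda'_y\le2\lambda_y+2g_y$, we have $\bar\lambda'_yh^2(P_{S|y},P_S)\le6\lambda_y/\mu+4g_y$. With (11) and the triangle inequality, the term is
$$\lesssim t_y\lambda_y/\mu+\kappa^{-3/4}\big(g_y+H_0\bar\lambda'_y/\bar n\big).$$

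Since $\sum_yt_y\lambda_y=2n$, summing over $y$ proves (10).

*Leakage.* Apply (T1) to both $P$ and $P'$, and recall that $\kappa^{-3/4}=\delta^{-7/8}$. Then
$$n|\mathcal L(P,W)-\mathcal L(P',W)|\le C_1\Big(\frac{\theta n}\mu+\theta\delta^{-7/8}akm+\frac{kd}\theta+\frac{km}\ell\Big),$$
where $C_1\ge1$ does not depend on $c_1$. Take $c_1=1/(2C_1)$, so that the first term contributes at most $n\delta/(2\mu)$. For the others,
$$\theta\delta^{-7/8}a\le(d/m)^{1/16}\ell^2\lesssim\frac1\ell,\qquad \frac{kd}\theta\lesssim\frac{kd}\delta+k\sqrt{dm}\lesssim\frac{kd}\delta+\frac{km}\ell .$$
By (4) and $\mu\le2(\log d)/\epsilon$, they also contribute at most $n\delta/(2\mu)$.

*Utility.* Regard $\sum_{x,y}p(x,y)\log\frac{p(y)}{p(x,y)}$ as a function of the vector $\sqrt p$. Its gradient has squared norm $4\sum_{x,y}p(x,y)\log^2\frac{p(y)}{p(x,y)}$. This is $\lesssim\log^2(2d)$ whenever $|p|\le1$ and each $p(\cdot,y)$ has at most $2d$ nonzero entries.

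Both conditions hold along the segment joining the square roots of the two laws of $(X,Y)$. By (T2), this segment has length $h(P_X,P'_X)\lesssim\sqrt{k/n}$. Hence the conditional entropies differ by at most $C\log(2d)\sqrt{k/n}$, which is $\lesssim\delta$ by (4). ∎

## Appendix D: Proofs from Section 6

### D.1 Lemma 5

**The distributions.** Let $K=\lfloor k/4\rfloor$ and $D=\max\{2,\lfloor d/8\rfloor\}$, and note that $\log d\le5\log D$. The variable $X$ falls into each of three groups with probability $1/3$, and is uniform within its group:

- $2K$ *probes* $(i,\pm)$, with $i\in[K]$;
- $2B$ *helpers* $(j,\pm)$, with $j\in[B]$;
- $D$ *ballast* symbols.

Independently for each pair $(i,j)$, draw a uniform sign $\sigma^*_{ij}$ and then $p_{ij}\sim\pi_{\sigma^*_{ij}}$. For the probe $x=(i,+)$, put $p_{xj}=p_{ij}$ and $\sigma^*_{xj}=\sigma^*_{ij}$. For $x=(i,-)$, let $p_{xj}$ be $p_{ij}$ with its two halves exchanged, and put $\sigma^*_{xj}=-\sigma^*_{ij}$. By (G1), the sign $\sigma^*_{xj}$ maximizes $\mathsf e(p_{xj},\cdot)$ with a gap of at least $\gamma$.

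Define three variables $T$, $F$ and $Z$ as follows.

| $X$ | $T$ | $F$ | $Z$ |
|---|---|---|---|
| probe $x$ | $0$ | $0$ | $(J,\zeta)$, with $J$ uniform on $[B]$ and $\zeta\sim p_{xJ}$ |
| helper $(j,\sigma)$ | $j$ | $j$ | $(j,\zeta)$, with $\zeta\sim\mathsf u_\sigma$ |
| ballast | $*$ | $X$ | $*$ |

Let $\eta=3\epsilon/\log D\le1/3$. Using independent randomness, $S$ equals $(1,T)$, $(2,F)$ or $(3,Z)$ with probabilities $\eta$, $\eta$ and $\eta\alpha$, and is blank otherwise. The construction uses $2K+2B+D\le k$ values of $X$ and $2BM+2B+D+5\le m$ values of $S$.

For every mechanism, $\mathcal L=\eta[I(T;Y)+I(F;Y)+\alpha I(Z;Y)]$. Therefore
$$G(W):=\mathcal U-\mathcal L/\eta=I(X;Y|F)-I(T;Y)-\alpha I(Z;Y).$$

**A mechanism that knows $P$.** Let $W^\circ$ output a pair $(\hat x,Y_2)$. The first component is a probe:

- if $X$ is a probe, then $\hat x=X$;
- if $X$ is the helper $(j,\sigma)$, then $\hat x$ is uniform among the $K$ probes with $\sigma^*_{xj}=\sigma$;
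- if $X$ is ballast, then $\hat x$ is a uniform probe.

The second component is blank with probability $1-\omega$. Otherwise it equals $X$ if $X$ is ballast, and a fresh uniform ballast symbol if not.

Then $\hat x$ is independent of $F$, the pair $(\hat x,F)$ determines $X$, and $Y_2$ is independent of $(T,Z,\hat x)$. Hence the leakage is $\eta[\frac\omega3\log D+\alpha I(Z;\hat x)]$. Since $\alpha I(Z;\hat x)\le\alpha\log d\le\frac13\log D$, we can choose $\omega\in[0,1]$ to make the leakage exactly $\epsilon$. Computing $H(Z|\hat x)$ gives
$$G(W^\circ)=G_0+\frac{2\alpha}3\operatorname*{avg}_{x,j}\,\mathsf e(p_{xj},\sigma^*_{xj}),\tag{12}$$
where $G_0=H(X|F)-\alpha H(Z)+\alpha\big(\frac13\log3+\frac23\log\frac{3B}2\big)$.

**An arbitrary mechanism.** Given $W$, we enlarge its output to $Y'=(Y,x,\sigma_1,\dots,\sigma_B)$. Here $x$ is drawn from the law of $X$ given $Y$ and $T=0$, and $\sigma_j$ from the law of the helper's sign given $Y$ and $T=j$. The draws are independent, except that the entry matching the actual value of $T$ is copied from $X$. Entries whose conditioning event is null are chosen arbitrarily. This enlargement depends only on $W$ and the known law of $X$.

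Given $Y$, the new entries are independent of $F$. So $I(T;Y')=I(T;Y)$, and $I(X;Y|F)$ increases by $I(X;Y'|Y)$. On the other hand, $I(Z;Y)$ increases by at most $I(X;Y'|Y)$. Since $\alpha\le1$, the value of $G$ does not decrease. Also, $I(X;Y'|F)=H(X|F)$.

Fix a value $y'$ of $Y'$, and let $q$ be the posterior of $T$. Write $\mathsf e_j=\mathsf e(p_{xj},\sigma_j)$ and $\mathsf c_j=\mathsf c(p_{xj},\sigma_j)$. The posterior of $Z$ has mass $q_*$ at $*$, and equals $\frac{q_0}Bp_{xj}+q_j\mathsf u_{\sigma_j}$ on block $j$. Bound its entropy by its cross-entropy against the law that has mass $1/3$ at $*$ and equals $\frac2{3B}r_{p_{xj},\sigma_j}$ on block $j$:
$$H(Z|Y'=y')\le q_*\log3+(1-q_*)\log\frac{3B}2+\frac{2q_0}B\sum_j\mathsf e_j+\sum_j\Big(q_j-\frac{q_0}B\Big)\mathsf c_j .$$
By (G2), the last sum is at most $c_0\sum_j(q_j-q_0/B)+b\|q-P_T\|_1$. The first of these two terms has mean zero. By Pinsker's inequality, the second has mean at most $b\sqrt{2I(T;Y')}$. Since $\alpha b\sqrt{2I}-I\le\alpha^2b^2/2$ for all $I\ge0$,
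$$G(W)\le G_0+\frac{2\alpha}3\operatorname*{avg}_{x,j}\,\mathbb E\big[\mathsf e(p_{xj},\sigma_j)\,\big|\,X=x\big]+\frac{\alpha^2b^2}2.\tag{13}$$

Let $\mathrm{err}(W)=\operatorname{avg}_{x,j}\Pr(\sigma_j\ne\sigma^*_{xj}\,|\,X=x)$. If $\mathcal L(P,W)\le\epsilon$, then (12), (13) and (G1) give
$$\mathsf H(P;\epsilon)-\mathcal U(P,W)\ge G(W^\circ)-G(W)\ge\frac{2\alpha\gamma}3\,\mathrm{err}(W)-\frac{\alpha^2b^2}2.\tag{14}$$

**Testing.** When $W$ is produced by a designer, each term of $\mathrm{err}(W)$ is the error probability of a randomized test for some $\sigma^*_{ij}$. The only observations that depend on $(\sigma^*_{ij},p_{ij})$ are the values $\zeta$ in samples with $X$ equal to a probe $(i,\pm)$ and $S=(3,(j,\zeta))$. After undoing the exchange of halves, these are i.i.d. from $p_{ij}$. Their number is independent of $(\sigma^*_{ij},p_{ij})$ and has mean $n\eta\alpha/(3KB)$.

Suppose that this mean is at most $N/20$. By Markov's inequality and (G3), every such test errs with probability at least $\frac12(\frac{19}{20})^2\ge0.45$. Thus $\mathbb E\,\mathrm{err}(W)\ge0.45$, and
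$$\Pr\big(\mathrm{err}(W)\ge1/10\big)\ge0.35/0.9>1/3 .$$
By (14), the designer fails on this event. It therefore fails with probability greater than $1/3$ for some $P$. We conclude that $n^*>3KBN/(20\eta\alpha)\gtrsim Nkd(\log d)/(\alpha\epsilon)$. ∎

### D.2 Lemma 6

**Part 1.** Let $\pi_\sigma$ be concentrated on the distribution with mass $(1-t)/2$ on $\sigma$ and mass $(1+t)/2$ on $-\sigma$. The gap in (G1) is
$$h_b\Big(\frac{3-t}4\Big)-h_b\Big(\frac{3+t}4\Big)\ge\frac t2\log\frac53\ge\frac t4 .$$
The values of $\mathsf c$ are $-\log\frac{3\pm t}4$, which are within $t/2$ of $\log\frac43$. Pinsker's inequality gives (G3).

**Part 2.** Suppose that $p(\sigma,i)=v_\sigma(i)/(2M)$, where each vector $v_\sigma\ge0$ has average one. Let $\psi(v)=\varphi(v+2)-\varphi(v)-\varphi(2)$. A direct computation gives
$$\mathsf e(p,\sigma)-\mathsf e(p,-\sigma)=\tfrac14\operatorname*{avg}_i\big[\psi(v_{-\sigma}(i))-\psi(v_\sigma(i))\big],\qquad\mathsf c(p,\sigma)=\log(4M)-\operatorname*{avg}_i\log(v_\sigma(i)+2).$$
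The last average lies in $[\log2,\log3]$, so (G2) holds with $b=1$.

*Moment matching.* The function $\psi$ is strictly concave and increasing, with $\psi(0)=0$ and $\psi'(v)\le2/v$. Hence $\bar\psi(v)=\psi(v)/v$ is positive and strictly decreasing. Put
$$c_2=\tfrac14\big(\bar\psi(1)-\bar\psi(2)\big),\qquad L=\lceil2\log_2M\rceil,\qquad R=AL^2,$$
where $A$ is a large constant.

No polynomial of degree at most $L$ is within $c_2$ of $\bar\psi$ on $[1,R]$. Such a polynomial would change by at least $2c_2$ between $1$ and $2$. But Markov's inequality for polynomials bounds its derivative by $2L^2(\bar\psi(1)+c_2)/(R-1)$, which is less than $2c_2$ for large $A$.

By the duality between best approximation and moment matching [11], there are variables $V_\pm\in[1,R]$ with equal moments up to order $L$ and $\mathbb E\bar\psi(V_+)-\mathbb E\bar\psi(V_-)\ge2c_2$. Let $U_\pm$ equal $V_\pm$ with conditional probability $1/V_\pm$, and zero otherwise. Then $\mathbb EU_\pm=1$, the moments of $U_+$ and $U_-$ agree up to order $L$, and $\mathbb E\psi(U_+)-\mathbb E\psi(U_-)\ge2c_2$.

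*The priors.* Under $\pi_\sigma$, form $v_{-\sigma}$ from $M$ independent copies of $U_+$, and $v_\sigma$ from $M$ independent copies of $U_-$. In each case, divide the copies by their average $\bar U$.

The variances of $U_\pm$ and $\psi(U_\pm)$ are $O(R)=o(M)$, and $|\psi(u/\bar U)-\psi(u)|\le2|\log\bar U|$. So, with probability $1-o(1)$ as $M\to\infty$, both averages lie in $[1/2,2]$ and (G1) holds with $\gamma_0=c_2/4$. We condition on this event, which changes total variation distances by $o(1)$.

*Indistinguishability.* Let $N=\lfloor cM/\log M\rfloor$. In each half, consider independent Poisson counts with means $4NU_i/M$. With probability $1-o(1)$, they supply at least $N$ i.i.d. samples from that half. It therefore suffices to compare the laws of these counts.

For small $c$, all the means are at most $\Lambda=L/(4e)$. Expand the Poisson probabilities as power series in the mean, and cancel the matching moments. For a single count, the total variation distance between the two hypotheses is then at most
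$$\sum_{j>L}\frac{(2\Lambda)^j}{j!}\le2^{-L}\le M^{-2}.$$
There are $2M$ independent counts, so (G3) holds for large $M$. ∎

### D.3 Lemma 7

Let $K=\lfloor k/4\rfloor$ and $t=6\Delta\le1/2$. Put
$$g(u)=\log2-h_b\Big(\frac{1+u}2\Big)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)},$$
and define $\gamma>0$ by $(1-t)g(\gamma)/2=\epsilon$. Then $\gamma^2\le8\epsilon\le1/4$.

Draw $\vartheta\in\{\pm1\}^K$ uniformly. Let $X=(i,\varsigma,\sigma)$ be uniform on $[K]\times\{\pm1\}^2$, and let $S\in\{\pm1\}$ satisfy
$$\mathbb E[S|X]=\sigma\gamma(1+t\varsigma\vartheta_i).$$
Consider the mechanism that reveals $X$ when $\varsigma\vartheta_i=-1$, and reveals only $(i,\varsigma)$ otherwise. Its leakage is $g(\gamma(1-t))/2\le\epsilon$, and its utility is $\log(2K)+\frac12\log2$.

Now let $W$ be arbitrary, and put $u_Y=\mathbb E[\sigma|Y]$ and $\mu=(\log2)/g(\gamma)$. Chebyshev's association inequality, applied to the power series of $g$, gives $\mu\,g(\gamma u)\ge g(u)$ for $|u|\le1$. By convexity of $g$,
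$$\mathcal L=\mathbb E\,g(\mathbb E[S|Y])\ge\mathbb E\,g(\gamma u_Y)+\gamma t\,\mathbb E\big[g'(\gamma u_Y)\sigma\varsigma\vartheta_i\big].$$
We have $\mathbb E\,g(u_Y)=I(\sigma;Y)$, $|g'(\gamma u_Y)|\le2\gamma$ and $2\mu\gamma^2\le3$. Hence
$$I(\sigma;Y)\le\mu\mathcal L+3t\operatorname*{avg}_i\vartheta_ia_i,$$
where the numbers $a_i\in[-1,1]$ depend only on $W$. Also, $\mathcal U\le\log(2K)+I(\sigma;Y)$ and $\mu\epsilon=\frac{1-t}2\log2$. So if $\mathcal L\le\epsilon$, then
$$\mathsf H(P;\epsilon)-\mathcal U\ge t\Big(\frac{\log2}2-3\operatorname*{avg}_i\vartheta_ia_i\Big).\tag{15}$$

Given the samples, the $\vartheta_i$ are independent. By Pinsker's inequality, their posterior means $\beta_i$ satisfy $\mathbb E|\beta_i|\lesssim\gamma t\sqrt{n/K}$. Suppose that $n\le cK/(\gamma t)^2$, so that $\mathbb E|\beta_i|\le1/200$.

Couple $\vartheta$ with a uniform vector $\vartheta'$, independent of the samples and of $W$, so that $\Pr(\vartheta_i\ne\vartheta'_i)\le1/400$ for each $i$. By symmetry, $\operatorname{avg}_i\vartheta'_ia_i\le0$ with probability at least $1/2$. By Markov's inequality, $\operatorname{avg}_i|\vartheta_i-\vartheta'_i|\le1/20$ with probability at least $9/10$.

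With probability at least $2/5$, both events occur, and then the right side of (15) exceeds $t/6=\Delta$. So the designer fails with probability greater than $1/3$. Therefore $n^*\gtrsim K/(\gamma t)^2\gtrsim k/(\epsilon\Delta^2)$. ∎

## References

[1] F. P. Calmon and N. Fawaz, "Privacy against statistical inference," Allerton Conference, 2012.

[2] A. Makhdoumi, S. Salamatian, N. Fawaz and M. Médard, "From the information bottleneck to the privacy funnel," IEEE Information Theory Workshop, 2014.

[3] M. Diaz, H. Wang, F. P. Calmon and L. Sankar, "On the robustness of information-theoretic privacy measures and mechanisms," arXiv:1811.06057.

[4] H. Wang and F. P. Calmon, "An estimation-theoretic view of privacy," Allerton Conference, 2017.

[5] O. Shamir, S. Sabato and N. Tishby, "Learning and generalization with the information bottleneck," *Theoretical Computer Science*, 2010.

[6] M. Lopuhaä-Zwakenberg and J. Goseling, "The privacy-utility tradeoff of robust local differential privacy," arXiv:2101.09139.

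[7] L. Grosse, S. Saeidian, T. J. Oechtering and M. Skoglund, "Privacy mechanism design based on empirical distributions," arXiv:2509.22428.

[8] X. Gitiaux and H. Rangwala, "Learning smooth and fair representations," arXiv:2006.08788.

[9] Y. Luo, A. Hoag and P. S. Thomas, "Learning fair representations with high-confidence guarantees," arXiv:2310.15358.

[10] G. Valiant and P. Valiant, "Estimating the unseen: an n/log(n)-sample estimator for entropy and support size, shown optimal via new CLTs," STOC, 2011.

[11] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, 2016.

[12] J. Jiao, K. Venkat, Y. Han and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, 2015.

[13] A. Orlitsky, A. T. Suresh and Y. Wu, "Optimal prediction of the number of unseen species," *PNAS*, 2016.

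[14] B. Rassouli and D. Gündüz, "On perfect privacy," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[15] S. Asoodeh and F. P. Calmon, "Bottleneck problems: information and estimation-theoretic view," arXiv:2011.06208.

[16] R. Bruno and U. Vaccaro, "The information bottleneck and the privacy funnel are NP-hard," arXiv:2610.22272.

[17] H. Witsenhausen and A. Wyner, "A conditional entropy bound for a pair of discrete random variables," *IEEE Trans. Inf. Theory*, 1975.

[18] D. Haussler, "Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension," *J. Combin. Theory Ser. A*, 1995.

[19] P. Goldberg and M. Jerrum, "Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers," *Machine Learning*, 1995.

[20] S. Sachdeva and N. K. Vishnoi, "Approximation theory and the design of fast algorithms," arXiv:1309.4882, Section 3.1.

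[21] Y. Baraud, "A Bernstein-type inequality for suprema of random processes with applications to model selection in non-Gaussian regression," *Bernoulli*, 2010.

[22] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
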